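\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\RR}{\mathbb{R}} \newcommand{\MM}{\mathbb{M}} \newcommand{\OO}{\mathbb{O}}
\newcommand{\VV}{\mathbb{V}} \newcommand{\EE}{\mathbb{E}} \newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}} \newcommand{\mcS}{\mathcal{S}} \newcommand{\mcI}{\mathcal{I}}
\newcommand{\be}{\mathbf{e}} \newcommand{\bfg}{\mathbf{g}} \newcommand{\ff}{\mathfrak{z}}
\newcommand{\Vol}{\mathrm{Vol}} \newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\ep}{\varepsilon} \newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp} \DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant} \renewcommand{\geq}{\geqslant}

\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{defn}[thm]{\textsc{Definition}}
\newtheorem{ThmDefn}[thm]{\textsc{Theorem/Definition}}
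\newtheorem{OpenPb}[thm]{\textsc{Open Problem}}
\numberwithin{equation}{section}
\newenvironment{Dem}{\par\smallskip\noindent$\lhd$ \textsc{Proof --} }{\hfill$\rhd$\par\medskip}

\title{\textsc{One-particle distribution functions of relativistic diffusions in arbitrary spacetimes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailleul has attached a one-particle distribution function to each Markovian relativistic diffusion in a strongly causal spacetime. We determine exactly how much causality is needed. The function exists, whatever the force acting on the particle, if and only if the future of the starting point contains no chronology violating class from which timelike paths cannot escape. For the Franchi--Le Jan process it exists in every spacetime of dimension at least three, and this persists under forces smaller than a sharp threshold. In globally hyperbolic spacetimes we bound the distribution function of that process above and below by exponentials of the energy. Finally, we prove an $H$-theorem for the distribution functions of all these diffusions, assuming only that the entropy current is defined.
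\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification}. Primary 58J65, Secondary 60J45, 53C50, 35Q84.

\tableofcontents

\section{Introduction}

A relativistic diffusion is a random timelike path whose velocity is shaken by a Brownian noise. The first example was found by Dudley \cite{Dudley} in Minkowski spacetime, and Franchi and Le Jan \cite{FLJ} carried it over to all Lorentzian manifolds. Other examples, starting with the Ornstein--Uhlenbeck process of Debbasch, Mallick and Rivet \cite{DMR}, describe a particle in a fluid. They were gathered in one class by Chevalier and Debbasch \cite{CD}, and Bailleul \cite{B} realized this class by stochastic differential equations in the frame bundle, under the name of $(V,\ff)$-diffusions.

The bridge between these random paths and kinetic theory is the one-particle distribution function $f(\be_0;\cdot)$ of the process started from a frame $\be_0$. The main theorem of \cite{B} constructs it in a \emph{strongly causal} spacetime, shows that it gives the hitting distributions of spacelike hypersurfaces, and shows that it solves $L^*f=0$ away from $\be_0$, where $L$ is the generator. Strong causality is used to prevent a path from meeting a small hypersurface twice. The same article proves an $H$-theorem, extending \cite{BDR,RD}, for two positive solutions $f,g$ such that $\ln(f/g)$ is bounded and $f$ decays, with two derivatives, like $\exp(-\gamma^{1+\epsilon})$ in the energy $\gamma$. It points out two gaps. No distribution function is available without strong causality, for instance in G\"odel's universe. Also, for lack of estimates, the $H$-theorem cannot be applied to the distribution functions themselves.

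Later works have dealt with explosion \cite{BF}, with the asymptotic behaviour of the paths in particular spacetimes \cite{Franchi,AT}, and with the trend to equilibrium in flat space \cite{ArT}. Closest to our subject are Franchi's explicit study \cite{Franchi} of G\"odel's universe, and the lower bound obtained by Anceschi, Polidoro and Rebucci \cite{APR} for the fundamental solution in two-dimensional Minkowski spacetime. As far as we know, both gaps have remained. The purpose of this article is to close them.

\medskip

Section \ref{SecSetting} describes the processes. In section \ref{SecCross} we count all the crossings of a hypersurface rather than the first one. This identifies $f(\be_0;\cdot)$ with a Green function, and extends the formula of \cite{B} to null and timelike hypersurfaces. Our main result, theorem \ref{ThmMain} of section \ref{SecMain}, replaces strong causality by a condition which is \emph{necessary and sufficient} for the distribution function to exist for every force $V$. It holds in all chronological spacetimes and in many with closed timelike curves. In section \ref{SecFLJ} we show that the Franchi--Le Jan process needs \emph{no condition at all} in dimension $1+d\geq3$ (theorem \ref{ThmFLJ}), and we find the decay of its distribution function in the energy (theorem \ref{ThmTails}). It turns out that, for this process, no positive solution of $L^*f=0$ decays as fast as the $H$-theorem of \cite{B} requires. Section \ref{SecH} provides $H$-theorems free of such requirements.

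\medskip

\noindent\textbf{Notation.} A test function is a smooth function with compact support. The letters $c,C$ in estimates denote positive constants which may change from line to line. Statements of \cite{B} are quoted from its arXiv version.

\section{Relativistic diffusions and their potentials}
\label{SecSetting}

\subsection{Definitions}

\paragraph{a) Geometric framework.}
Let $(\MM,q)$ be a smooth, connected, oriented and time-oriented Lorentzian manifold of dimension $1+d$, with $d\geq1$ and signature $(+,-,\dots,-)$. We denote by $\pi:\OO\MM\to\MM$ the bundle of direct orthonormal frames $\be=(m,\bfg)$, $\bfg=(\bfg^0,\dots,\bfg^d)$, with $\bfg^0$ future-directed. We set $\OO U=\pi^{-1}(U)$, and regard functions on $\MM$ as functions on $\OO\MM$.

The vector field $H_0$ generates the geodesic flow, and $V_i$, $1\leq i\leq d$, generates the boosts in the plane $(\bfg^0,\bfg^i)$. The fields $V_i$ and $[V_i,V_j]$ span the vertical space $\ker d\pi$. The field $H_i=[V_i,H_0]$ is the horizontal lift of $\bfg^i$, and $[V_1,H_1]=H_0$. All these fields preserve the Liouville measure $\Vol$, the product of the volume of $\MM$ and of the Haar measures $\Vol_m$ of the fibers. Unless otherwise stated, integrals and adjoints refer to $\Vol$.

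Fix a smooth future-directed unit vector field $Y$ on $\MM$, and call $\gamma(m,\bfg)=q(Y_m,\bfg^0)\geq1$ the \emph{energy}. Since $V_i\gamma=q(Y,\bfg^i)$, we have
\begin{equation}\label{EqGamma}
\sum_i(V_i\gamma)^2=\gamma^2-1,\qquad \sum_iV_i^2\gamma=d\cdot\gamma .
\end{equation}
A \emph{time function} on an open set of $\MM$ is a smooth function whose differential is positive on non-zero future-directed causal vectors. Let $K\subset\MM$ be compact, let $\psi$ be smooth near $K$, and let $\tau$ be a time function near $K$. The sets $\OO K\cap\{\gamma\leq R\}$ are compact, and on $\OO K$
\begin{equation}\label{EqH0}
|H_0\psi|\leq C\gamma,\qquad H_0\tau\geq c\gamma,\qquad |H_0\gamma|=|q(\nabla_{\bfg^0}Y,\bfg^0)|\leq C\gamma^2 .
\end{equation}

We use the usual notations $I^\pm,J^\pm$ of causality theory \cite{MS}, and write $I^+(\be)=\OO I^+(\pi\be)$. The relation $m'\in I^+(m)$ is open and transitive, so
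\begin{equation}\label{EqClosure}
m\in\overline{I^+(m')}\quad\Longrightarrow\quad I^+(m)\subset I^+(m').
\end{equation}

\paragraph{b) Dynamics.}
We consider the operators
\begin{equation}\label{EqL}
L=H_0+V+\tfrac12\,V_i\,a^{ij}\,V_j ,
\end{equation}
where the \emph{force} $V$ is any smooth vertical vector field, and $a$ is any smooth function on $\OO\MM$ with values in the positive definite symmetric matrices. No growth condition is imposed. Every Markovian $(V,\ff)$-diffusion of \cite{B} with smooth data has such a generator: the medium $\ff$ determines $a$, and shifts $V$ by a vertical field depending only on $\ff$. The Franchi--Le Jan process corresponds to $V=0$ and $a=\mathrm{Id}$.

Setting $X_\ell=(a^{1/2})^{i\ell}V_i$, we have $L=X_0+\frac12\sum_{\ell=1}^dX_\ell^2$, with $X_0-H_0$ vertical. The \emph{$L$-diffusion} is the maximal solution $\be_s=(m_s,\bfg_s)$, $0\leq s<\zeta$, of the Stratonovich equation $d\be_s=X_0\,ds+X_\ell\circ dw^\ell_s$. The path $m_s$ is $\mathcal C^1$ and timelike, with $\dot m_s=\bfg^0_s$. We fix an exhaustion $(D_n)$ of $\OO\MM$ by relatively compact open sets with smooth boundaries. Their exit times $T_n$ increase to $\zeta$. The starting point is written $\be_0=(m_0,\bfg_0)$.

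\paragraph{c) Probabilistic matters.}
Define the kernels
$$
P_tk(\be)=\EE_\be[k(\be_t);\,t<\zeta],\qquad G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt\quad(\lambda\in\RR),\qquad G=G_0 .
$$
For a test function $\varphi$, It\^o's formula gives
\begin{equation}\label{EqDynkin}
P_t\varphi-\varphi=\int_0^tP_sL\varphi\,ds .
\end{equation}
Let $\nu$ be a finite measure and $\lambda\geq0$, with $\nu G_\lambda(\supp\varphi)<\infty$. Then $e^{-\lambda t}\nu P_t|\varphi|$ is integrable in $t$, so it tends to $0$ along a sequence $t_j\to\infty$. Hence
\begin{equation}\label{EqPoisson}
\nu G_\lambda\bigl((L-\lambda)\varphi\bigr)=-\nu(\varphi).
\end{equation}

Consider the $\mathcal C^\infty$-module spanned by $X_1,\dots,X_d$ and their iterated brackets with $X_0,\dots,X_d$. It contains all vertical fields, then the $H_i$, then $H_0$. So H\"ormander's condition holds in its parabolic form, and we can use two classical results.
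\begin{itemize}
\item For every smooth function $b$, the operators $L+b$ and $L^*+b$ are hypoelliptic \cite{Hor}.
\item The diffusion, killed or not on leaving a given open set, has a transition density which is smooth in $(t,\be,\be')$ for $t>0$ and solves Kolmogorov's equations \cite{IK}.
\end{itemize}
The same holds with $-H_0$ in place of $H_0$. By hypoellipticity and the closed graph theorem, if $K$ is a compact subset of an open set $O\subset\OO\MM$, there is a constant $C$ such that
\begin{equation}\label{EqLocal}
\sup_K|u|\leq C\int_O|u|\qquad\text{whenever $Lu=0$ in $O$, or $L^*u=0$ in $O$.}
\end{equation}

\subsection{Two lemmas on potentials}

The arguments of this section are standard in hypoelliptic potential theory; compare with \cite{Bony}.

\begin{lem}\label{LemPot}
Let $O\subset\OO\MM$ be open, and let $k\geq0$ be smooth on $\OO\MM$.
\begin{enumerate}
\item If $u=G_\lambda k$ is locally integrable in $O$, there is a smooth solution of $(L-\lambda)\widetilde u=-k$ in $O$ such that $u=\widetilde u$ almost everywhere and $u\leq\widetilde u$ everywhere in $O$. If $\lambda>0$ and $k$ is a test function, then $u=\widetilde u$.
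\item If $\be_0\in O$ and $k$ vanishes in $O$, then $Gk(\be_0)\leq C\int_OGk$, with $C$ independent of $k$.
\end{enumerate}
\end{lem}

\begin{Dem}
\textit{1.} Suppose first that $k$ is a test function. For a test function $\varphi$ in $O$, the function $F(t)=e^{-\lambda t}\int\varphi\,P_tk$ has derivative $e^{-\lambda t}\int (L^*-\lambda)\varphi\cdot P_tk$. Both are integrable on $(0,\infty)$, so $\int_0^\infty F'=-\int\varphi k$. Thus $(L-\lambda)u=-k$ in the sense of distributions. A partition of unity extends this to any $k$, and hypoellipticity provides $\widetilde u$. The transition density being continuous, $u$ is lower semicontinuous by Fatou's lemma, whence $u\leq\widetilde u$. In the last case $u$ is continuous, as the uniform limit of $\int_{1/n}^ne^{-\lambda t}P_tk\,dt$.

\textit{2.} If the right-hand side is finite, apply point \textit{1} and \eqref{EqLocal}.
\end{Dem}

\begin{lem}\label{LemSupport}
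The measure $G_1(\be_0,\cdot)$ charges every open set that meets $I^+(\be_0)$. It has a smooth density on $\OO\MM\setminus\{\be_0\}$, which is positive on $I^+(\be_0)\setminus\{\be_0\}$.
\end{lem}

\begin{Dem}
By the support theorem \cite{SV}, the diffusion has a positive probability of following, to any given precision and on a given compact time interval, any solution of $\dot\be=X_0+u^iV_i$ with a piecewise smooth control $u$. So for the first claim it is enough to steer $\be_0$ arbitrarily close to a given $(m,\bfg)\in I^+(\be_0)$.

Follow the geodesic with initial velocity $\bfg_0^0$ for a short time, then a timelike curve to $m$, and round off the corners. This gives a smooth unit-speed timelike curve $x$ from $m_0$ to $m$ with $\dot x_0=\bfg^0_0$. At each frame above $x_s$ with first vector $\dot x_s$, exactly one value of $u$ gives that vector the covariant derivative $\nabla_{\dot x}\dot x$. This defines a differential equation on the compact bundle of such frames, whose solution steers $\be_0$ to the fiber over $m$. To move in the fiber, note that the flows of the $V_i$ generate $SO_0(1,d)$, and that the flow of $X_0\pm NV_i$ at time $t/N$ converges to that of $\pm V_i$ at time $t$ as $N\to\infty$.

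By \eqref{EqPoisson} and hypoellipticity, $G_1(\be_0,\cdot)$ has a smooth density $r$ off $\be_0$, with $L^*r=r$. Suppose that $r(\be)=0$ at a point of $I^+(\be_0)\setminus\{\be_0\}$, and let $O$ be a neighbourhood of $\be$, relatively compact in that set. Up to a term of order zero, $L^*$ generates a diffusion $\check\be_s$. If $T$ is its exit time from $O$, It\^o's formula gives $\EE_\be[r(\check\be_t);t<T]\leq e^{Ct}r(\be)=0$. For small $t$, the killed diffusion has a continuous density which is not identically zero. So $r$ vanishes on a non-empty open subset of $O$, contradicting the first claim.
\end{Dem}

\section{One-particle distribution function}

\subsection{Counting all crossings}
\label{SecCross}

Let $\VV$ be a smooth embedded hypersurface of $\MM$, of any causal character. We denote by $\Flux_\VV$ the positive measure on $\OO\VV$ obtained by contracting the Liouville form with $H_0$. If $\VV=\{\tau=0\}$ locally, with $d\tau\neq0$, then $\Flux_\VV=|H_0\tau|\,\delta(\tau)\,\Vol$. If $\VV$ is spacelike, with future unit normal $\varpi$, then
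$$
\Flux_\VV=q(\bfg^0,\varpi)\,\Vol_{\OO\VV},
$$
where $\Vol_{\OO\VV}$ is the product of the Riemannian volume of $\VV$ and of the measures $\Vol_m$.

The next statement is a formula of Kac--Rice type. The link between crossings and occupation densities is classical for smooth stationary processes \cite{GH}, and physicists commonly write the distribution function as an average of integrals over proper time \cite{DRvL}.

\begin{prop}\label{PropCross}
Let $\nu$ be a finite measure on $\OO\MM$, and let $\Omega$ be an open set such that $\nu(\Omega)=0$ and $\nu G$ is finite on compact subsets of $\Omega$. Then $\nu G$ has a smooth density $f$ in $\Omega$, with $L^*f=0$. For every hypersurface $\VV$ and every Borel function $\varphi\geq0$ vanishing outside $\Omega$,
\begin{equation}\label{EqCross}
\EE_\nu\Bigl[\sum_{0<s<\zeta,\ m_s\in\VV}\varphi(\be_s)\Bigr]=\int_{\OO\VV}\varphi f\,d\,\Flux_\VV .
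\end{equation}
\end{prop}

\begin{Dem}
The first claim follows from \eqref{EqPoisson} and hypoellipticity. Formula \eqref{EqCross} is an identity between measures, so it is local. We may thus suppose that $\Omega\subset\OO U$, where $\VV\cap U=\{\tau=0\}$ and $d\tau\neq0$ in $U$.

\smallskip
\textbf{\textit{a)} Tangential visits.} Let $\chi\geq0$ be a test function in $\Omega$, and set
$$
Z_\ep=\frac1\ep\int_0^\zeta(\chi\un_{|\tau|<\ep})(\be_s)\,ds .
$$
The mean $\ep^{-1}\int_{|\tau|<\ep}\chi f$ of $Z_\ep$ is bounded as $\ep\to0$, so $\liminf Z_\ep<\infty$ almost surely. If $\chi>0$ and $\tau=H_0\tau=0$ at some $\be_{s_0}$, then $\tau(m_s)=o(s-s_0)$ and $Z_\ep\to\infty$. So neither side of \eqref{EqCross} charges $\{H_0\tau=0\}$.

\smallskip
\textbf{\textit{b)} Transversal visits.} Up to changing the sign of $\tau$, it remains to treat a test function $\varphi\geq0$ in $\Omega\cap\{H_0\tau>0\}$. Let $\theta_\ep$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-\ep]$ and to $1$ on $[0,\infty)$. As vertical fields annihilate $\tau$,
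\begin{equation}\label{EqTheta}
L\bigl(\theta_\ep(\tau)\varphi\bigr)=\theta_\ep(\tau)L\varphi+\theta_\ep'(\tau)\,\varphi\,H_0\tau .
\end{equation}
Take $n$ with $\supp\varphi\subset D_n$, and set $T=t\wedge T_n$. The process starts outside $\Omega$, so It\^o's formula reads
$$
\int_0^T\theta'_\ep(\tau)\varphi H_0\tau\,ds=\bigl(\theta_\ep(\tau)\varphi\bigr)(\be_T)-\int_0^T\theta_\ep(\tau)L\varphi\,ds-\int_0^T\theta_\ep(\tau)X_\ell\varphi\,dw^\ell_s .
$$
The times $s\leq T$ at which $\be_s\in\supp\varphi$ and $\tau(m_s)=0$ form a compact discrete set. Near each of them $\tau$ can be taken as the variable of integration. So the left-hand side converges almost surely, as $\ep\to0$, to the sum of $\varphi(\be_s)$ over these times. The right-hand side converges in $\LL^2$. Take expectations, let $n\to\infty$, and let $t\to\infty$ along a sequence for which $\nu P_t\varphi\to0$. We find that the left-hand side of \eqref{EqCross} equals $-\int_{\tau\geq0}fL\varphi$. Finally, $L^*f=0$ and \eqref{EqTheta} give
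$$
-\int_{\tau\geq0}fL\varphi=\lim_{\ep\to0}\int\theta'_\ep(\tau)\,\varphi f\,H_0\tau=\int_{\OO\VV}\varphi f\,d\,\Flux_\VV .
$$
\end{Dem}

\begin{ThmDefn}\label{ThmDef}
Let $\be_0\in\OO\MM$. The following are equivalent.
\begin{enumerate}
\item There is a continuous function $f$ on $\Omega=\OO\MM\setminus\{\be_0\}$ such that \eqref{EqCross} holds, with $\nu=\delta_{\be_0}$, for all spacelike hypersurfaces.
\item The measure $G(\be_0,\cdot)$ is finite on compact sets.
\end{enumerate}
The function $f=f(\be_0;\cdot)$ is then unique, and is called the \emph{\textbf{one-particle distribution function}} of the $L$-diffusion started from $\be_0$. It is the density of $G(\be_0,\cdot)$. It is smooth on $\Omega$, positive on $I^+(\be_0)\setminus\{\be_0\}$, satisfies \eqref{EqCross} for all hypersurfaces, and solves
$$
L^*f(\be_0;\cdot)=-\delta_{\be_0}\quad\text{in }\OO\MM .
$$
\end{ThmDefn}

\begin{Dem}
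Assume \textit{2}. The visits to $m_0$ are isolated, since $\dot m_s\neq0$, so $G(\be_0,\{\be_0\})=0$. Point \textit{1} and the listed properties follow from proposition \ref{PropCross}, lemma \ref{LemSupport} and \eqref{EqPoisson}. Uniqueness holds because every point of $\MM$ lies on a spacelike hypersurface.

Assume \textit{1}. Let $\tau$ be a time function on an open set $U$, and $\varphi\geq0$ a test function in $\OO U\setminus\{\be_0\}$. Changing variables along the path, and applying \eqref{EqCross} to the level sets of $\tau$, we get
$$
G(\varphi H_0\tau)(\be_0)=\int_\RR\EE_{\be_0}\Bigl[\sum_{\tau(m_s)=t}\varphi(\be_s)\Bigr]dt=\int\varphi f\,H_0\tau<\infty .
$$
So $G(\be_0,\cdot)$ is locally finite off $\be_0$. Now let $\varphi$ be a test function equal to a time function near $\be_0$. Then $L\varphi>0$ near $\be_0$, and \eqref{EqDynkin} gives $G(L\varphi)^+(\be_0)\leq2\|\varphi\|_\infty+G(L\varphi)^-(\be_0)<\infty$.
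\end{Dem}

In a strongly causal spacetime a small spacelike hypersurface is met at most once, so $f(\be_0;\cdot)$ is the function of \cite{B}. The definition by first hitting densities used there remains valid in general, in the limit of small hypersurfaces.

\begin{prop}\label{PropFirst}
Suppose that $f=f(\be_0;\cdot)$ exists. Let $\be=(m,\bfg)$ with $m\neq m_0$, and let $\VV$ be a spacelike hypersurface through $m$, orthogonal to $\bfg^0$. Let $(\VV_n)$ be a decreasing basis of open neighbourhoods of $m$ in $\VV$. For $n$ large, the hitting distribution of $\OO\VV_n$ has a smooth density with respect to $\Vol_{\OO\VV}$. The value of this density at $\be$ converges to $f(\be)$.
\end{prop}

\begin{Dem}
Choose an open neighbourhood $U\not\ni m_0$ of $m$, with a time function $\tau$ such that $\VV\cap U=\{\tau=0\}$. Take $n$ so large that $\VV_n$ is relatively compact in $\VV\cap U$. Let $S_n$ be the first visit to $\VV_n$ and $R_n$ the next exit from $U$, these times being equal to $\zeta$ if there is none. Let $\nu_n$ be the law of $\be_{R_n}$ on $\{R_n<\zeta\}$. Then $\nu_nG\leq G(\be_0,\cdot)$ is the mean occupation measure after $R_n$. Proposition \ref{PropCross} applies to it in $\OO U$; call $f_n$ its density. There is no visit to $\VV_n$ during $(S_n,R_n]$, so the hitting distribution is $(f-f_n)\Flux_\VV$.

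By \eqref{EqCross}, the point $m$ is almost surely never visited. Therefore $S_n\uparrow\zeta$, and $f_n\to0$ in $\LL^1_{\rm loc}(\OO U)$ by dominated convergence. Estimate \eqref{EqLocal} gives $f_n(\be)\to0$, and $q(\bfg^0,\varpi)=1$ at $\be$.
\end{Dem}

\subsection{The exact causality condition}
\label{SecMain}

\begin{defn}
A \emph{\textbf{sink}} is a non-empty set $\mcS\subset\MM$ such that $I^+(m)=\mcS$ for every $m\in\mcS$.
\end{defn}

In other words, a sink is one of Carter's chronology violating classes $I^+(m)\cap I^-(m)$ (see \cite{Min}) which no future-directed timelike path can leave.

\begin{thm}\label{ThmMain}
Let $(\MM,q)$ be any spacetime. Fix $\be_0=(m_0,\bfg_0)$ and the matrix function $a$ in \eqref{EqL}. The following are equivalent.
\begin{enumerate}
\item For every force $V$, the $L$-diffusion started from $\be_0$ has a one-particle distribution function.
\item The set $I^+(m_0)$ contains no sink.
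\end{enumerate}
\end{thm}

The idea of the proof is as follows. Away from sinks, the particle has a chance at each visit to a small set of making a move that cannot be undone. Inside a sink we condition it to come back, by Doob's transform \cite{Doob}. Since the noise is vertical, this conditioning only changes the force.

\begin{Dem}
\textit{2 $\Rightarrow$ 1.} We show that each $m\in\MM$ has a neighbourhood $U$ such that $G(\be_0,K)<\infty$ for all compact $K\subset\OO U$. This is clear if $m\notin\overline{I^+(m_0)}$. Otherwise $I^+(m)\subset I^+(m_0)$ by \eqref{EqClosure}, so $I^+(m)$ is not a sink. Hence there is $m'\in I^+(m)$ with $I^+(m')\subsetneq I^+(m)$. By \eqref{EqClosure} again, the open set
$$
U=I^-(m')\setminus\overline{I^+(m')}
$$
contains $m$. A path which has entered $I^+(m')$ never returns to $U$.

Let $K\subset\OO U$ be compact, and let $0\leq k\leq1$ be a non-zero test function in $\OO I^+(m')$. By lemmas \ref{LemPot} and \ref{LemSupport}, $G_1k$ is continuous and positive on $K$, say $G_1k\geq2\delta>0$. Choose $T>0$ with $e^{-T}\leq\delta$. From any point of $K$, the path then enters $I^+(m')$ by time $T$ with probability at least $\delta$. Let $S_1$ be the first time spent in $K$, and $S_{j+1}$ the first such time from $S_j+T$ on. The strong Markov property gives $\PP_{\be_0}(S_j<\infty)\leq(1-\delta)^{j-1}$. The intervals $[S_j,S_j+T]$ cover the time spent in $K$, so $G(\be_0,K)\leq T/\delta$.

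\medskip
\textit{1 $\Rightarrow$ 2.} Suppose that $\mcS\subset I^+(m_0)$ is a sink. Take any operator $L$ of the form \eqref{EqL} with the given $a$, and a non-zero test function $k\geq0$ in $\OO\mcS$. By lemmas \ref{LemPot} and \ref{LemSupport}, the function $u=G_1k$ is smooth, positive on $\OO I^-(\mcS)$, and satisfies $Lu=u-k$.

If $m\in\overline\mcS$ then $I^+(m)\subset\mcS$, by \eqref{EqClosure}. So the closed set $\overline\mcS$ lies in the open set $I^-(\mcS)$. Choose a smooth function $\theta$ on $\MM$, equal to $1$ on $\overline\mcS$, with support in $I^-(\mcS)$. The operator
$$
L'=L+\theta\,a^{ij}(V_i\ln u)\,V_j
$$
is of the form \eqref{EqL}, with the same $a$ and with a force which is smooth on all of $\OO\MM$. We use primes for the $L'$-diffusion.

Started from $\be\in\OO\mcS$, both diffusions stay in $\OO\mcS$ throughout their lifetimes. Set $\kappa=k/u$, a test function in $\OO\mcS$. Under $\PP_\be$,
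$$
N_t=\frac{u(\be_t)}{u(\be)}\exp\Bigl(-t+\int_0^t\kappa(\be_s)\,ds\Bigr)
$$
satisfies $dN_t=N_t\,(X_\ell\ln u)\,dw^\ell_t$, and $\sum_\ell(X_\ell\ln u)X_\ell=L'-L$ in $\OO\mcS$. Apply Girsanov's theorem up to the exit times of an exhaustion of $\OO\mcS$, then monotone convergence. We get $\EE'_\be[F;t<\zeta]=\EE_\be[FN_t;t<\zeta]$ for every functional $F\geq0$ of the path up to time $t$. Consequently,
\begin{align*}
\EE'_\be\Bigl[1-e^{-\int_0^\zeta\kappa(\be_s)ds}\Bigr]
&=\int_0^\infty\EE'_\be\Bigl[\kappa(\be_t)\,e^{-\int_0^t\kappa(\be_s)ds};\,t<\zeta\Bigr]dt\\
&=\frac1{u(\be)}\int_0^\infty e^{-t}P_tk(\be)\,dt=1 .
\end{align*}
Thus $\int_0^\zeta\kappa(\be_s)ds=\infty$ almost surely: the $L'$-diffusion spends an infinite time in the compact set $\supp k$. By lemma \ref{LemSupport}, it enters $\OO\mcS$ from $\be_0$ with positive probability. So $G'(\be_0,\supp k)=\infty$, and theorem \ref{ThmDef} shows that there is no distribution function.
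\end{Dem}

Let us illustrate the condition.

\smallskip
$\bullet$ A spacetime without closed timelike curves has no sink. A totally vicious spacetime, such as G\"odel's universe or a flat torus, is itself a sink.

\smallskip
$\bullet$ Give $\RR\times\mathbb S^1\times\RR^{d-1}$ the metric $2\,dr\,d\vartheta+\phi(r)\,d\vartheta^2-|dx|^2$, with $\partial_r$ future-directed. The future-directed timelike curves are those along which $\dot\vartheta>0$ and $2\,dr/d\vartheta>-\phi(r)+|dx/d\vartheta|^2$. For $\phi(r)=r$, which is Misner's spacetime, $\{r>0\}$ is a sink. For $\phi(r)=1-r^2$, the band $\{|r|<1\}$ is filled with closed timelike curves. Yet there is no sink, since the future of every point meets $\{r>1\}$, where $r$ increases.

\smallskip
$\bullet$ When sinks are present, the first half of the proof still applies outside the closure of their union. Proposition \ref{PropCross} then provides a distribution function above that open set, for every $L$.

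\subsection{The Franchi--Le Jan process}
\label{SecFLJ}

\paragraph{a) Elliptic approximation.}
We shall integrate by parts in a space which may be incomplete. The following device makes this legitimate. Let $Z_1,\dots,Z_N$ be the fields $H_0,H_i,V_i,[V_i,V_j]$, which preserve $\Vol$, and consider the elliptic operator $L_\ep=L+\frac{\ep^2}2\sum Z_j^2$. Let $P^{\ep,n}_t$ be the semigroup of the $L_\ep$-diffusion killed on leaving $D_n$. For a test function $k\geq0$ in $D_n$, the function $P_t^{\ep,n}k$ is smooth on $[0,\infty)\times\overline{D_n}$, vanishes on $\partial D_n$, and solves $\partial_tu=L_\ep u$.

Cut the coefficients off outside a neighbourhood of $\overline{D_n}$. The $L_\ep$-diffusion then converges in law to the $L$-diffusion as $\ep\to0$, uniformly on $[0,t]$. The paths staying in $D_n$ form an open set, and those staying in $\overline{D_n}$ a closed set. Hence
\begin{equation}\label{EqApprox}
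\EE_\be[k(\be_t);t<T_n]\leq\liminf_{\ep\to0}P^{\ep,n}_tk(\be)\leq\limsup_{\ep\to0}P^{\ep,n}_tk(\be)\leq P_tk(\be).
\end{equation}
The first term increases to the last one as $n\to\infty$.

\paragraph{b) Existence in every spacetime.}
The space of velocities is hyperbolic, so its Laplacian has a spectral gap when $d\geq2$ (McKean \cite{McK}). The geodesic flow preserves $\Vol$ and cannot destroy that gap. In this way the velocity escapes to infinity even when the position cannot.

\begin{thm}\label{ThmFLJ}
Let $(\MM,q)$ be any spacetime, with $d\geq2$. Suppose that $V=W+b^iV_i$, where $W$ is a vertical field preserving $\Vol$, and that for some constants $\sigma,\beta$,
$$
a\geq\sigma^2\,\mathrm{Id},\qquad |b|\leq\beta<\frac{\sigma^2(d-1)}2 .
$$
Then $f(\be_0;\cdot)$ exists for every $\be_0$. This is in particular the case for the Franchi--Le Jan process. More precisely, set $\Lambda(\alpha)=\alpha\bigl(\frac{\sigma^2}2(d-1-\alpha)-\beta\bigr)$. If $0<\alpha\leq\frac{d-1}2$, $0\leq\lambda<\Lambda(\alpha)$, and $K\subset\MM$ is compact, then
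\begin{equation}\label{EqRate}
\EE_{\be_0}\int_0^\zeta e^{\lambda s}\,\gamma(\be_s)^{-\alpha}\,\un_K(m_s)\,ds<\infty .
\end{equation}
\end{thm}

\begin{Dem}
As $\Lambda(\alpha)>0$ for small $\alpha$, it is enough to prove \eqref{EqRate}. Write $\nabla v=(V_1v,\dots,V_dv)$ and $\xi=\nabla\ln\gamma$. By \eqref{EqGamma}, $|\xi|^2=1-\gamma^{-2}$ and $V_i\xi^i=d-1+\gamma^{-2}$. So if $v\in\mathcal C^1(\overline{D_n})$ vanishes on the boundary,
\begin{equation}\label{EqMcKean}
(d-1)\|v\|_2^2\leq\int v^2\,V_i\xi^i=-2\int v\,\xi\cdot\nabla v\leq2\|v\|_2\|\nabla v\|_2 .
\end{equation}

Pick $\alpha'\in(0,\alpha)$ with $\Lambda(\alpha')>\lambda$, and set $p=(d-1)/\alpha'>2$. For a test function $k\geq0$ in $D_n$, let $u=P^{\ep,n}_tk$ and $v=u^{p/2}$. In $\int u^{p-1}L_\ep u$, the contribution of $H_0+W$ is zero and that of the $Z_j^2$ is non-positive. Integrating the diffusion term by parts, we get
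$$
\frac1p\frac{d}{dt}\|u\|_p^p\leq-\frac2p\,\|\nabla v\|_2\Bigl(\frac{p-1}p\,\sigma^2\|\nabla v\|_2-\beta\|v\|_2\Bigr)\leq-\Lambda(\alpha')\,\|u\|_p^p ,
$$
where the last step uses $\|\nabla v\|_2\geq\frac{d-1}2\|v\|_2$, from \eqref{EqMcKean}, in both factors. With \eqref{EqApprox} and Fatou's lemma, this gives
$$
\|P_tk\|_p\leq e^{-\Lambda(\alpha')t}\|k\|_p .
$$
Monotone convergence extends the bound to every smooth $k\geq0$.

Take $k=\psi\gamma^{-\alpha}$, where $\psi\geq\un_K$ is a test function on $\MM$. It belongs to $\LL^p$, because $\alpha p>d-1$ makes $\int_0^\infty(\cosh r)^{-\alpha p}(\sinh r)^{d-1}dr$ finite. So $G_{-\lambda}k\in\LL^p$, and lemma \ref{LemPot} shows that $G_{-\lambda}k$ is finite at \emph{every} point.
\end{Dem}

$\bullet$ The field $W$ can be arbitrarily large. The Lorentz force of any electromagnetic field is of this type, as it acts on each fiber by left translations.

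\smallskip
$\bullet$ \textbf{The threshold is sharp.} On the flat torus $\RR^{1,d}/\mathbb Z^{1+d}$, with $Y$ constant, take $a=\sigma^2\mathrm{Id}$, $W=0$ and $b=-\frac{\sigma^2(d-1)}2\,\xi$. Then $|b|\leq\frac{\sigma^2(d-1)}2$, and
$$
L\ln\ln\gamma=\frac{\sigma^2}2\Bigl(\frac{d}{\gamma^2\ln\gamma}-\frac{1-\gamma^{-2}}{(\ln\gamma)^2}\Bigr)<0\quad\text{for large }\gamma .
$$
So there is a smooth proper function $u\geq0$ such that $(Lu)^+$ has compact support. Suppose that $G(\be_0,\cdot)$ is finite on compact sets. Then $\EE_{\be_0}[u(\be_{t\wedge T_n})]\leq C$ for all $t$ and $n$, so $\zeta=\infty$ and $\PP_{\be_0}(u(\be_t)\leq2C)\geq\frac12$ for all $t$. This gives $G(\be_0,\{u\leq2C\})=\infty$, a contradiction. For $d=1$ and $\sigma=1$ the example is the Franchi--Le Jan process, so the hypothesis $d\geq2$ cannot be dropped either.

\paragraph{c) Decay in the energy.}
In this paragraph $L=H_0+\frac12\sum V_i^2$, so $L^*=-H_0+\frac12\sum V_i^2$, and $d\geq1$.

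\begin{thm}\label{ThmTails}
\begin{enumerate}
\item Let $U$ be an open set in any spacetime, and let $f>0$ solve $L^*f=0$ in $\OO U$. For each compact $K\subset U$, we have $f\geq c\,e^{-C\gamma}$ on $\OO K$.
\item Let $\MM$ be globally hyperbolic. For each compact $K\subset\MM\setminus\{m_0\}$, we have $f(\be_0;\cdot)\leq Ce^{-c\gamma}$ on $\OO K$.
\end{enumerate}
In particular, in a globally hyperbolic spacetime, $c\,e^{-C\gamma}\leq f(\be_0;\cdot)\leq Ce^{-c\gamma}$ above every compact subset of $I^+(m_0)$.
\end{thm}

\begin{Dem}
Both bounds use barriers $v=e^{-A\gamma}$, where $A$ is a function of $m$. By \eqref{EqGamma},
\begin{equation}\label{EqBarrier}
\frac{L^*v}{v}=\gamma H_0A+AH_0\gamma-\frac d2A\gamma+\frac12A^2(\gamma^2-1).
\end{equation}

\textit{1.} Let $0\leq\psi\leq1$ be a test function in $U$, equal to $1$ on $K$. Take $A=N/\psi$ on $\{\psi>0\}$. Then $A\leq A^2/N$, and $|H_0A|\leq C\gamma A^2/N$ by \eqref{EqH0}. For $N$ large, \eqref{EqBarrier} gives
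$$
L^*v\geq\Bigl(\frac38-\frac CN\Bigr)A^2\gamma^2v>0\quad\text{on }\{\psi>0,\ \gamma\geq2\}.
$$
Let $c>0$ be the minimum of $f$ on the compact set $\OO(\supp\psi)\cap\{\gamma\leq2\}$. The sets $\{v\geq\delta\}$, $\delta>0$, are compact in $\{\psi>0\}$. So if $cv-f$ were positive somewhere, it would attain a positive maximum, necessarily at a point where $\gamma>2$. There we would have $cL^*v=L^*(cv-f)\leq0$, which is false. Hence $f\geq c\,e^{-N\gamma}$ on $\OO K$.

\medskip
\textit{2.} Let $\check\be_s=(\check m_s,\check\bfg_s)$ be the diffusion generated by $L^*$, whose paths are past-directed, and let $\check P_t,\check G$ be its kernels. Let $k,k'\geq0$ be test functions. For $n$ large, Green's formula gives $\int k'P^{\ep,n}_tk=\int k\,\check P^{\ep,n}_tk'$. Applying \eqref{EqApprox} to both processes, we get $\int k'P_tk\leq\int k\,\check P_tk'$, and equality holds by symmetry. Thus
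$$
\int k'\,Gk=\int k\,\check Gk' .
$$
Choose a compact neighbourhood $K'\not\ni m_0$ of $K$, a relatively compact open neighbourhood $O$ of $\be_0$ whose closure misses $\OO K'$, and a test function $k'\geq\un_O$. If $k$ vanishes in $O$, lemma \ref{LemPot} gives $\int k\,f(\be_0;\cdot)=Gk(\be_0)\leq C\int k\,\check Gk'$. Therefore
\begin{equation}\label{EqDual}
f(\be_0;\cdot)\leq C\,\check Gk'\quad\text{almost everywhere on }\OO K'.
\end{equation}

By global hyperbolicity, $Q=J^+(\pi\supp k')\cap J^-(K')$ is compact, and $\MM$ has a time function $\tau$ \cite{BS}. We may assume $\tau\geq0$ on $Q$. Take $A=e^{-N\tau}$, so that $A\leq1$ on $Q$. For $N$ large, \eqref{EqH0} and \eqref{EqBarrier} give
$$
L^*v\leq\bigl(-cN+C+\tfrac12\bigr)A\gamma^2v<0\quad\text{on }\OO Q .
$$
As $k'$ has compact support, $k'\leq-CL^*v$ on $\OO Q$. Start $\check\be$ from $\be\in\OO K'$, and let $T=\inf\{s;\ \check m_s\notin Q\}$. If $k'(\check\be_s)>0$, the whole path $\check m_{[0,s]}$ lies in $Q$, so $s\leq T$. Hence It\^o's formula and $v\geq0$ yield
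$$
\check Gk'(\be)\leq C\,\EE_\be\int_0^{T\wedge\zeta}(-L^*v)(\check\be_s)\,ds\leq Cv(\be).
$$
Since $A$ is bounded below on $K'$, we conclude by \eqref{EqDual} and the continuity of $f(\be_0;\cdot)$.
\end{Dem}

In $\RR^{1,1}$, the lower bound of \cite{APR}, obtained by Harnack chains, also gives information on the dependence on the position. We do not track that dependence here.

\section{H-theorem}
\label{SecH}

We say that a measurable function $h\geq0$ \emph{has a current} in an open set $U\subset\MM$ if $\int_{\OO K}\gamma h<\infty$ for all compact $K\subset U$. This means exactly that
$$
J_h(m)=\int_{\OO_m\MM}\bfg^0\,h(m,\bfg)\,\Vol_m(d\bfg)
$$
converges absolutely almost everywhere and is a locally integrable vector field in $U$. Its divergence is then the distribution $\psi\mapsto-\int h\,H_0\psi$. Given two functions $f,g\geq0$, set
$$
h=f\ln\frac fg-f+g\in[0,\infty],\qquad X=-J_h ,
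$$
with $h=g$ if $f=0$, and $h=\infty$ if $g=0<f$. The field $X$ is the \emph{entropy current}. It differs from the one in \cite{B} by the particle currents $J_f-J_g$; we return to this in theorem \ref{ThmH2}. The entropy production is
$$
\mcI=\frac12\,f\,a^{ij}\,V_i\Bigl(\ln\frac fg\Bigr)V_j\Bigl(\ln\frac fg\Bigr)\geq0
$$
on $\{fg>0\}$, and $\mcI=0$ elsewhere. As a function of $(f,g)$, $h$ is homogeneous of degree one, with Hessian $f\,(df/f-dg/g)^2$. So if $L^*f=L^*g=0$, the chain rule gives
\begin{equation}\label{EqChain}
L^*h=\mcI\quad\text{on }\{fg>0\}.
\end{equation}

\begin{thm}[H-theorem]\label{ThmH}
Let $(\MM,q)$ be any spacetime and $L$ any operator \eqref{EqL}. Suppose that $f=f(\be_0;\cdot)$ and $g=f(\be_0';\cdot)$ exist. In every open set $U\subset\MM\setminus\{m_0,m_0'\}$ in which $h$ has a current, we have, in the sense of distributions,
\begin{equation}\label{EqHthm}
\dv X\geq\int_{\OO_m\MM}\mcI\;d\Vol_m\geq0 .
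\end{equation}
The function $h$ does have a current in each of the following cases.
\begin{enumerate}
\item $\MM$ is strongly causal, $m_0\in I^+(m_0')$ and $U=\MM\setminus\{m_0,m_0'\}$, with $L$ arbitrary.
\item $\MM$ is globally hyperbolic, $L$ generates the Franchi--Le Jan process and $U=I^+(m_0')\setminus\{m_0\}$, with $\be_0,\be_0'$ arbitrary.
\end{enumerate}
\end{thm}

Nothing is assumed on $V$ and $a$ at high energy, so we cannot integrate \eqref{EqChain} by parts in the fibers. The particle may even reach an infinite energy at a point of $\MM$. What saves us is that no particle arrives \emph{from} infinite energy. The next lemma expresses this, using the classical stability of excessive measures under minima \cite{Getoor}.

\begin{lem}\label{LemKato}
Let $c>0$, and let $\varphi\geq0$ be any smooth function on $\OO\MM$ such that $(f-cg)^+L\varphi$ is integrable. Then $\int(f-cg)^+L\varphi\geq-\varphi(\be_0)$.
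\end{lem}

\begin{Dem}
Call a locally integrable function $u\geq0$ \emph{excessive} if $\int u\,P_tk\leq\int uk$ for all $t>0$ and $k\geq0$. In terms of the transition density, this says that $\int u(\be)p_t(\be,\cdot)\Vol(d\be)\leq u$ almost everywhere. So sums and minima of two excessive functions are excessive. A locally integrable density of a measure $\nu G$ is excessive, since $GP_t\leq G$.

If $u$ is excessive and $k\geq0$ is continuous with compact support, Fatou's lemma shows that $\int uP_sk\to\int uk$ as $s\to0$. Apply this to $(L\varphi)^\pm$, for a test function $\varphi\geq0$. With \eqref{EqDynkin}, we obtain
\begin{equation}\label{EqExc}
\int u\,L\varphi=\lim_{t\to0}\frac1t\int u\,(P_t\varphi-\varphi)\leq0 .
\end{equation}

Let $f_n\leq f$ be the density of the mean occupation measure before $T_n$, under $\PP_{\be_0}$. It vanishes outside $D_n$ and increases to $f$ almost everywhere. By the strong Markov property, $f-f_n$ is the density of a measure $\nu_nG$. So $u_n=\min(f,\,cg+f-f_n)$ is excessive, and
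$$
(f_n-cg)^+=f-u_n .
$$
As $\int fL\varphi=-\varphi(\be_0)$, inequality \eqref{EqExc} gives $\int(f_n-cg)^+L\varphi\geq-\varphi(\be_0)$ for test functions $\varphi\geq0$. Multiplying by a cut-off equal to $1$ near $\overline{D_n}\cup\{\be_0\}$, we see that this holds for every smooth $\varphi\geq0$. We conclude by dominated convergence.
\end{Dem}

We can now prove theorem \ref{ThmH}.

\begin{Dem}
Let $\psi\geq0$ be a test function in $U$, and $0\leq\chi\leq1$ a test function in $\OO U\cap\{fg>0\}$. The function $\varphi=\psi(1-\chi)\geq0$ vanishes at $\be_0$ and $\be_0'$. Moreover $L\varphi=H_0\psi-L(\psi\chi)$ is bounded by $C\gamma$ and vanishes outside $\OO(\supp\psi)$, so $hL\varphi$ is integrable. We have the elementary identity
$$
h=\int_1^\infty(f-cg)^+\,\frac{dc}c+\int_0^1\Bigl(g-\frac fc\Bigr)^+dc .
$$
Fubini's theorem and lemma \ref{LemKato}, applied to $(f,g)$ and to $(g,f)$, give $\int hL\varphi\geq0$. By \eqref{EqChain}, this reads
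$$
\langle\dv X,\psi\rangle=\int h\,H_0\psi\geq\int h\,L(\psi\chi)=\int\psi\chi\,\mcI .
$$
Letting $\chi$ increase to $1$ on $\OO U\cap\{fg>0\}$ proves \eqref{EqHthm}. It remains to check the two cases.

\medskip
\textit{1.} By strong causality, each point has a neighbourhood $U'$ which every timelike path visits during at most one interval of time. We can take $U'$ relatively compact in the domain of a time function $\tau$. By \eqref{EqH0},
$$
\int_{\OO U'}\gamma g\leq C\,\EE_{\be_0'}\int_0^\zeta\un_{U'}(m_s)\,d\tau(m_s)\leq C\bigl(\sup_{U'}\tau-\inf_{U'}\tau\bigr)<\infty .
$$
So $g$ has a current. Let $O$ be an arbitrarily small open neighbourhood of $\be_0$, relatively compact in $I^+(\be_0')$. By lemma \ref{LemSupport}, the density of $G_1(\be_0',\cdot)$ is bounded below on $O$. For test functions $k\geq0$ vanishing in $O$, lemma \ref{LemPot} and the inequality $P_tG\leq G$ then give
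$$
Gk(\be_0)\leq C\int_OGk\leq C\,G_1Gk(\be_0')\leq C\,Gk(\be_0').
$$
That is, $f\leq Cg$ outside $\overline O$. Hence $h\leq Cg$ above every compact subset of $U$.

\medskip
\textit{2.} Above a compact subset of $U$, theorem \ref{ThmTails} gives $f+g\leq Ce^{-c\gamma}$ and $g\geq c\,e^{-C\gamma}$. Hence $h\leq f\ln^+(f/g)+g\leq C\gamma e^{-c\gamma}$.
\end{Dem}

For solutions which are not distribution functions, a growth condition on the coefficients replaces all the hypotheses of decay and boundedness made on $f$ and $g$ in \cite{B}. We ask that, above each compact subset of $\MM$,
\begin{equation}\label{EqGrowth}
|L\gamma|\leq C\gamma^2,\qquad a^{ij}\,V_i\gamma\,V_j\gamma\leq C\gamma^3 .
\end{equation}
This holds for the Franchi--Le Jan process in any spacetime, by \eqref{EqGamma} and \eqref{EqH0}.

\begin{thm}\label{ThmH2}
Assume \eqref{EqGrowth}, and let $f,g>0$ be any solutions of $L^*f=L^*g=0$ in $\OO U$. If $h$ has a current in $U$, then $\dv X=\int_{\OO_m\MM}\mcI\,d\Vol_m$. If $f$ has a current in $U$, then $\dv J_f=0$.
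\end{thm}

\begin{Dem}
Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi_R=\chi(\gamma/R)$. Let $\psi\geq0$ be a test function in $U$. By \eqref{EqGrowth}, $|L\chi_R|\leq C\gamma\un_{\gamma\geq R}$ above $\supp\psi$. By \eqref{EqChain},
$$
\int h\,\chi_R\,H_0\psi+\int h\,\psi\,L\chi_R=\int\psi\,\chi_R\,\mcI .
$$
Let $R\to\infty$, using dominated convergence on the left and monotone convergence on the right. The second claim is proved in the same way, with $f$ and $0$ in place of $h$ and $\mcI$.
\end{Dem}

In case \textit{2} of theorem \ref{ThmH}, the first inequality of \eqref{EqHthm} is therefore an equality in $I^+(m_0)\cap I^+(m_0')$. There it also holds for the current $-\int\bfg^0f\ln(f/g)\,d\Vol_m$ used in \cite{B}.

\section{Comments}

Two independent mechanisms produce a one-particle distribution function. The first is causal: outside sinks, a timelike path can always make an irreversible step. It works for every dynamics, and theorem \ref{ThmMain} shows that nothing weaker does. The second is the negative curvature of the space of velocities. It works in every spacetime, as long as the friction stays below the threshold of theorem \ref{ThmFLJ}. We end with two directions which are not settled here.

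\paragraph{Particle currents.}
The existence of $f(\be_0;\cdot)$ does not imply that of $J_f$. For the Franchi--Le Jan process on a flat torus with $d\geq2$, the function $f$ exists, but $\int\gamma f\geq\EE_{\be_0}[\zeta]=\infty$. On the other hand, we saw in the proof of theorem \ref{ThmH} that strong causality is sufficient.

\begin{OpenPb}
For which spacetimes does $f(\be_0;\cdot)$ have a current, for every $\be_0$ and every force $V$?
\end{OpenPb}

\paragraph{Martin boundary.}
A description of the Martin boundary of the Franchi--Le Jan process is conjectured in \cite{B}, in terms of ratios of distribution functions of the past-directed process. Theorem \ref{ThmFLJ}, whose proof is unchanged if $H_0$ is replaced by $-H_0$, makes these functions available in every spacetime with $d\geq2$. The conjecture can thus be tested in G\"odel's universe, where the causal boundary is a single point while the diffusion has non-trivial asymptotic variables \cite{Franchi}.

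\end{document}
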